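# Flipping shortest-geodesic triangulations: rectangular tori, non-orientable surfaces and generic metrics

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A *segment* on a Riemannian surface is a geodesic arc that is the unique shortest path between its endpoints. A *triangle* is a closed disc bounded by three segments. A *triangulation* with vertex set S is a finite family of triangles with disjoint interiors whose vertices form S, with no triangle containing a fourth point of S. Its *region* is the union of its triangles.

A *polygon* is a closed disc bounded by segments. Its triangulations use exactly its vertices. A *flip* replaces the common edge of two triangles by the other diagonal of their union, which must be a segment contained in that union. Flips preserve the region and define the *flip graph*.

All surfaces are connected and all metrics are smooth.

### Previous results

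Cortés, Grima, Hurtado, Márquez, Santos and Valenzuela [4] proved the following.

- The flip graph of a polygon on a flat cylinder or a rectangular flat torus is empty or connected. On the cylinder, the same holds for point sets once the region is fixed. Their only upper bound on the diameter is O(2ⁿ), for n-gons on the cylinder.
- Every closed surface has *some* metric with a polygon whose flip graph is disconnected. They also give flat examples on skew tori, the Möbius strip and the Klein bottle.

They left three problems open.

1. They conjectured connectivity for point sets on the rectangular torus.
2. They found no reasonable diameter bound on the cylinder or the torus.
3. As their main question, they asked whether a given surface has a metric for which all polygons have connected flip graphs.

To my knowledge, these are still the best results for triangulations by shortest paths. Tahar [10] and Despré, Schlenker and Teillaud [5] later proved connectivity on flat and hyperbolic surfaces when *arbitrary* geodesic arcs are allowed as edges. That graph is larger and can be infinite. The bounds in [5] have the form n² times a quantity depending on the initial triangulation. In the plane, the worst-case diameter is Θ(n²) [7, 8].

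### New results

**Theorem A.** On a flat cylinder or rectangular flat torus, let T and T′ be triangulations with the same n vertices and the same region, and let m be their number of edges. Then T can be transformed into T′ by at most

$$n(n-1)-2m$$

flips, none of which removes an edge common to T and T′. For an n-gon this bound is (n−2)(n−3). The order n² is optimal, both for polygons and for triangulations of the whole torus.

This proves the conjecture and settles the order of the diameter. It also covers regions with holes and interior vertices.

Call a metric *obstructed* if both of the following hold.

- Some hexagon has a flip graph consisting of two isolated vertices.
- For every k ≥ 1, some polygon with 7k vertices has a flip graph with at least 2ᵏ components.

**Theorem B.** Every metric on a closed non-orientable surface is obstructed.

Thus the main question of [4] has a negative answer for every closed non-orientable surface.

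**Theorem C.** On every closed surface, the obstructed metrics contain a set that is C²-open and C^∞-dense in the space of smooth metrics.

This improves "some metric" in [4] to "a generic metric", and two components to exponentially many. It cannot be improved to "every metric" on all surfaces, by Theorem A. I do not decide whether an orientable surface of genus at least two has an exceptional metric for which all polygonal flip graphs are empty or connected.

Theorem A uses Lawson-type flips for a convex distance function. See [3, 1] for Delaunay triangulations of this kind in the plane. The key point here is that, for a norm close to the maximum norm, these flips keep every edge a shortest path. The hexagon with three forbidden long diagonals comes from [4]. We produce such hexagons from a second-variation criterion at the cut locus.

## 2. Proof of Theorem A

Lift to the plane and rescale the two coordinates so that the periods equal 2. On the cylinder, rescale the non-periodic coordinate so that its range on the vertex set S has length less than 1. Let S̃ be the set of lifts of S.

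A straight arc ab with a, b ∈ S̃ projects to a segment of the original metric exactly when ‖a−b‖∞ < 1. Call such arcs *short*. Since S is finite, there is ρ < 1 such that all short arcs satisfy ‖a−b‖∞ ≤ ρ.

### 2.1 An auxiliary norm

For a smooth, strictly convex norm N, a *disc* means a closed N-ball. We use the following standard fact [9]: three non-collinear points a, b, c lie on the boundary of exactly one disc D(abc). It has the following consequence.

**Pencil property.** If two different discs have a and c on their boundaries, then one contains the other on one side of the line ac, and the inclusion is reversed on the other side.

Indeed, the boundaries meet only at a and c, so there is an inclusion on each side. If the inclusions agreed, the discs would be internally tangent at a and c. The homothety between them would fix both points and be the identity.

**Lemma 1.** There is a smooth, strictly convex norm N such that:

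1. ‖u‖∞ ≤ ρ and ‖v‖∞ ≥ 1 imply N(u) < N(v);
2. D(abc) depends continuously on a, b, c;
3. no four points of S̃ lie on the boundary of a disc.

*Proof.* Choose an even p with 2^{1/p}ρ < 1, and put N_A(v) = ‖Av‖_p for A ∈ GL₂⁺(ℝ). Property 1 holds for A near the identity.

Consider the three equations N_A(v−z) = r, for v = a, b, c, in the unknowns (z,r). Their Jacobian is nonsingular, because the three gradients of N_A are distinct points of the strictly convex dual unit circle. So (z,r) depends analytically on a, b, c and A. This gives property 2.

Four points on the boundary of a disc form a strictly convex quadrilateral abcd. For a suitable A, the disc with diameter ac is so thin that it misses b and d. By the pencil property, the four points are then not on a common boundary. Hence each quadruple excludes only the zero set of a nonzero analytic function on the connected manifold GL₂⁺(ℝ). There are countably many quadruples, so almost every A satisfies property 3. ∎

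Fix such a norm. For crossing arcs ac and bd, write **bd ≺ ac** if some disc contains b and d and misses a and c.

**Lemma 2.** Suppose that ac and bd cross.

(a) The relations bd ≺ ac and ac ≺ bd cannot both hold.

(b) If d ∉ D(abc), then ac ≺ bd. If d ∈ int D(abc), then bd ≺ ac.

*Proof.* (a) Enlarge the two witnessing discs slightly, so that the crossing point o is interior to both. The difference of their radial functions about o alternates in sign in the directions of a, b, c, d. Their boundaries therefore meet at least four times, which is impossible.

(b) In the first case, move b slightly towards o and use the disc through a, the moved point and c. In the second case, move a and c slightly towards o and use the disc through the two moved points and b. ∎

**Lemma 3.** Let abcd be a convex quadrilateral with vertices in S̃ whose four sides and diagonal ac are short. If bd ≺ ac, then bd is short.

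*Proof.* Suppose not. By symmetry, assume that the first coordinates satisfy d₁−b₁ ≥ 1. Then a₁ and c₁ lie in [d₁−ρ, b₁+ρ]. This interval has midpoint (b₁+d₁)/2 and length at most 2ρ−1 < ρ. Put

$$z=\left(\frac{b_1+d_1}{2},\frac{a_2+c_2}{2}\right).$$

In the maximum norm, a and c are within ρ/2 of z, whereas b and d are at distance at least 1/2. By Lemma 1, some disc centred at z contains a and c and misses b and d. This contradicts Lemma 2(a). ∎

### 2.2 The upper bound

Call the edges common to T and T′ *fixed*. They include the boundary edges of the region.

Let ac be a lift of a non-fixed edge of the current triangulation, with adjacent triangles abc and acd. Suppose that d ∈ D(abc). By Lemma 1, d is interior to this disc. Thus abcd is strictly convex and bd ≺ ac, so bd is short by Lemma 3. The quadrilateral has maximum-norm diameter less than 1, so it embeds in the surface. Replacing ac by bd is therefore a legal flip. Call it *improving*.

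**Lemma 4.** In a sequence of improving flips, a removed edge never returns.

*Proof.* Suppose that ac is replaced by bd. Fix a disc D containing b and d and missing a and c. It meets the line ac only within the open arc ac, which contains no point of S̃.

We claim that every later lifted triangulation has an edge with both endpoints in D, on opposite sides of that line. Such an edge crosses ac, so the claim proves the lemma.

Initially bd is such an edge. Suppose that such an edge uv is replaced by wz ≺ uv. By Lemma 2(a), D contains w or z, say w. This point is not on the line ac. Hence one of uw and vw has the required property, and both survive the flip. ∎

There are at most n(n−1)/2 segments, and the m edges present at any time have never been removed. So improving flips stop after at most n(n−1)/2 − m steps. Call the resulting triangulation *terminal*.

**Lemma 5.** There is only one terminal triangulation with the given vertices, region and fixed edges.

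*Proof.* Let U and U′ be terminal, and let xy be a lifted edge of U′ that is not in U. It passes through lifted triangles t₀,…,t_k of U, with k ≥ 1. The edge e_i between t_{i−1} and t_i is not fixed. Let D_i be the disc through the vertices of t_i.

By terminality, the vertex of t_{i−1} opposite e_i is outside D_i. In particular, x ∉ D₁. By the pencil property, D_i is contained in D_{i−1} on the side of e_i containing x. Induction gives x ∉ D_i for all i ≥ 1. Symmetrically, y ∉ D_i for all i ≤ k−1.

Thus D_i witnesses e_i ≺ xy for 1 ≤ i < k. Also e_k ≺ xy, by Lemma 2(b) and x ∉ D_k. So every edge of U crossing xy precedes xy. Exchanging U and U′ and applying this to e₁ gives xy ≺ e₁, contrary to Lemma 2(a). ∎

Joining both T and T′ to the terminal triangulation proves the upper bound. For a polygon, m = 2n−3.

### 2.3 The lower bound

The planar polygons of [7] requiring Ω(n²) flips can be scaled into either surface. For the whole torus, we adapt their double chain.

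Let I ⊂ [0,1/10] have k elements, including 0. On ℝ²/(2ℤ)², take three rows of points:

- the lower row (x, −x²/100), for x ∈ I ∪ {±2/3};
- the middle row (x, 2/3+x²/100), for the same x;
- the upper row (x, 4/3), for x ∈ {0, ±2/3}.

There are 2k+7 points. A *chain edge* joins two points of the lower row, or two of the middle row, whose abscissae are consecutive in I.

Every short arc joins points of the same row or of adjacent rows. A short arc within a row that comes near a chain is a chord of its parabola, so it crosses no chain edge. An arc between adjacent rows has slope greater than 1/2 in absolute value, so it crosses none either. Thus every triangulation of the torus contains all chain edges.

Label by 0 the triangle above each lower chain edge. Label by 1 the triangle below each middle chain edge. By the shape of the parabolas, each of these triangles has its apex in the other of these two rows. They all cross the line y = 1/3 within −1 < x < 1, so their labels form a binary word. A flip changes this word by at most one adjacent transposition.

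Both 0^{k−1}1^{k−1} and 1^{k−1}0^{k−1} are realized by using two fans between the chains. To extend these to the torus, draw the rows as closed polygonal lines and add the vertical edges at x = 0, ±2/3. All remaining faces are simple polygons of maximum-norm diameter less than 1, so they can be triangulated. The two triangulations are at distance at least (k−1)². This completes the proof of Theorem A. ∎

## 3. A criterion at the cut locus

From now on, M is a closed Riemannian surface. We use standard facts about Jacobi fields, second variation and cut loci [6].

### 3.1 Obstructing pairs

A *double pair* (p,q) is a pair joined by exactly two minimizing geodesics γ₁ and γ₂, of length L, with p and q conjugate along neither. These geodesics meet only at their endpoints. For (x,y) near (p,q), they continue to geodesics γ_i(x,y), whose lengths d_i(x,y) are smooth. Every minimizer from x to y is one of these two. Put

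$$F=d_1-d_2.$$

The segment from x to y is γ₁(x,y) if F < 0, and γ₂(x,y) if F > 0.

Let e_i and e′_i be the unit vectors pointing into γ_i at p and q. At (p,q),

$$\nabla_xF=e_2-e_1\ne0,\qquad \nabla_yF=e_2'-e_1'\ne0.$$

Choose X ⊥ e₂−e₁ at p and Y ⊥ e′₂−e′₁ at q. These vectors are transverse to both geodesics. Normalize them so that their components normal to γ₁ have length 1 and point to the same side of γ₁.

Reflection in the line ℝX exchanges e₁ and e₂, and similarly at q. So the components of X and Y normal to γ₂ also have length 1. They point to the same side of γ₂ if the loop γ₁ ∪ γ₂ is two-sided, and to opposite sides if it is one-sided.

Identify normal fields along γ_i with functions on [0,L]. Let φ_i and ψ_i be the Jacobi fields with boundary values (1,0) and (0,1). Both are positive on (0,L). The index form of sφ_i+tψ_i is

$$I_i(s,t)=A_is^2-2C_ist+B_it^2,\qquad C_i=\psi_i'(0)>0.$$

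By the second variation formula, Q(s,t) := Hess F((sX,tY),(sX,tY)) satisfies

$$Q(s,t)=\begin{cases}I_1(s,t)-I_2(s,t)&\text{in the two-sided case},\\ I_1(s,t)-I_2(s,-t)&\text{in the one-sided case}.\end{cases}\tag{1}$$

Write Q = As² − 2Cst + Bt².

**Definition.** A double pair is *obstructing* if, for one of the two labellings of its geodesics, C > 0 and Q takes a positive value.

**Lemma 6.** Double pairs near an obstructing pair are obstructing. The set 𝒰 of metrics having an obstructing pair is C²-open.

*Proof.* The exponential map depends continuously in C¹ on the metric in C². By non-conjugacy and compactness, the local description by exactly two geodesics persists. The function F changes sign at (p,q), so it still has a zero nearby. The forms I_i vary continuously, and the defining inequalities are strict. ∎

### 3.2 The hexagon

**Proposition 7.** If (p,q) is obstructing, then every neighbourhood of γ₁ contains a hexagon whose flip graph consists of two isolated vertices.

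*Proof.* **Choice of vertices.** There are α > max(A,0) and β > max(B,0) such that

$$(\alpha-A)(\beta-B)=C^2.$$

Indeed, this can fail only if A < 0, B < 0 and AB ≥ C², in which case Q ≤ 0. Put λ = √(α−A) and μ = √(β−B). Since λμ = C,

$$Q(s,t)-\alpha s^2-\beta t^2=-(\lambda s+\mu t)^2.\tag{2}$$

Let E and E′ be the positive multiples of e₁ and e′₁ on which dF equals −1. For small ε > 0 and i, j ∈ {−1,0,1}, define

$$x_i=\exp_p\left(\frac{i\varepsilon}{\lambda}X+\varepsilon^2\Big(\frac{\alpha i^2}{2\lambda^2}-\frac14\Big)E\right),\qquad
y_j=\exp_q\left(\frac{j\varepsilon}{\mu}Y+\varepsilon^2\frac{\beta j^2}{2\mu^2}E'\right).$$

Taylor's formula and (2) give

$$F(x_i,y_j)=\varepsilon^2\left(\frac14-\frac{(i+j)^2}{2}\right)+O(\varepsilon^3).\tag{3}$$

Hence the segment x_iy_j is near γ₂ when i+j = 0, and near γ₁ otherwise.

**The boundary is simple.** Join x₁, x₀, x₋₁, y₋₁, y₀, y₁ cyclically by segments. Use Fermi coordinates (u,v) along a slight extension of γ₁, with γ₁ on v = 0. The two long sides are graphs

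$$v=\pm\varepsilon\big(\varphi_1(u)/\lambda+\psi_1(u)/\mu\big)+O(\varepsilon^2),$$

with the error estimated in C¹. The function in parentheses is positive on [0,L], so these sides are disjoint.

Call the paths x₋₁x₀x₁ and y₋₁y₀y₁ the *caps*. Their tangent directions tend to those of X and Y, which are transverse to γ₁. Each cap is therefore simple and meets the long sides only at its ends. The six sides bound a disc H in an O(ε)-neighbourhood of γ₁.

**All interior angles are less than π.** At x_{±1} and y_{±1}, this follows from the same transversality. At x₀, in normal coordinates centred at p,

$$\exp_{x_0}^{-1}x_1+\exp_{x_0}^{-1}x_{-1}=\varepsilon^2\alpha\lambda^{-2}E+O(\varepsilon^3).$$

This vector points into H, so the interior angle is less than π. The same argument applies at y₀.

**The diagonals.** Since H is locally convex, a shortest path within H between non-adjacent vertices is a geodesic of M. It meets ∂H only at its ends, as otherwise it would be tangent to a side and contained in it.

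For the pairs x₁x₋₁ and y₁y₋₁, this geodesic has length O(ε), so it is the segment. For x_iy_j, it has length at most L+O(ε) and converges to γ₁, so it is γ₁(x_i,y_j).

By (3), the six segments joining vertices two steps apart lie in H. The three segments x_iy₋ᵢ joining opposite vertices do not. Two of the six diagonals with a common endpoint cannot meet again, since they are minimizing and contain no other vertex.

Thus H has exactly two triangulations. Their central triangles are x₁x₋₁y₀ and y₁y₋₁x₀. They differ in three edges, so they are not related by a flip. ∎

### 3.3 Exponentially many components

**Proposition 8.** Every metric in 𝒰 is obstructed.

*Proof.* Let (p,q) be obstructing. Extend γ₁ backwards to o = γ₁(−r). Take r so small that:

- the ball of radius 2r about o is strongly convex;
- exp_o embeds a narrow sector of radius L+2r around the extended γ₁;
- F is defined and positive at (o,q) and at (γ₁(−r/2),q).

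The last condition is possible because dF(−e₁) > 0.

Choose k distinct rays from o, in angular order, in a sufficiently narrow such sector. On ray i, let p_i be the point at distance r. Let q_i be the point of that ray near q with F(p_i,q_i) = 0, given by the implicit function theorem. These pairs are obstructing by Lemma 6.

Proposition 7 gives disjoint hexagons H_i along the arcs p_iq_i, with vertices x_jⁱ and y_jⁱ. We take ε small after the rays have been fixed. Changing the signs of both X and Y if necessary, assume that the polar angle about o increases along x₋₁ⁱx₀ⁱx₁ⁱ.

For i < k, let w_i be at distance r/2 from o on the ray bisecting rays i and i+1. Let K be the fan of triangles from o over the path

$$x_0^1,\ x_1^1,\ w_1,\ x_0^2,\ x_1^2,\ w_2,\ \dots,\ x_0^k,\ x_1^k.$$

The polar angle increases along this path, so K is a triangulated polygon.

As ε → 0, the limit of K lies in the open ball of radius r about o, apart from the points p_i. The limit of H_i lies outside that open ball. So K can meet H_i only near p_i. There, the sides of K adjacent to x₀ⁱx₁ⁱ leave the cap in directions close to −e₁, while H_i lies on the other side of the cap. Hence K ∩ H_i is exactly the edge x₀ⁱx₁ⁱ.

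It follows that P = K ∪ H₁ ∪ … ∪ H_k is a polygon with 6k+(k−1)+1 = 7k vertices.

Consider any triangulation of P containing all the edges x₀ⁱx₁ⁱ. We show that none of these edges can be flipped. The triangle on x₀ⁱx₁ⁱ inside H_i has apex x₋₁ⁱ or y₁ⁱ. The apex w inside K is o or some w_j, because a segment between caps of different hexagons crosses a bisecting ray outside K. There are two possible new diagonals.

- The segment wx₋₁ⁱ arrives in a direction close to e₁. It meets the cap only at x₋₁ⁱ, so it does not cross x₀ⁱx₁ⁱ.
- The segment wy₁ⁱ is near γ₂, since F(w,y₁ⁱ) > 0. It is not contained in P.

Neither gives a flip. No flip is possible inside any H_i either. The 2ᵏ choices of triangulations of H₁,…,H_k therefore lie in different components. ∎

## 4. Proof of Theorem B

Let Γ be a shortest orientation-reversing closed curve, of length 2L. It exists by compactness. Every orientation-reversing closed curve of that length is a smooth closed geodesic, since otherwise it could be shortened.

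Split Γ at points p and q into arcs γ₁ and γ₂ of length L. For any path σ from p to q, exactly one of the loops γ₁σ⁻¹ and γ₂σ⁻¹ reverses orientation. So σ has length at least L. In the case of equality, that loop is a smooth geodesic, which forces σ to be the other half of Γ. Thus γ₁ and γ₂ are the only minimizers.

If p and q were conjugate along γ_i, a slightly longer arc of Γ could be shortened by a small variation fixing its endpoints. This would contradict the choice of Γ. So (p,q) is a one-sided double pair.

By (1), C = C₁+C₂ > 0 for both labellings. In particular, Q ≠ 0. Exchanging the labels replaces Q(s,t) by −Q(s,−t), so for one labelling Q takes a positive value. The pair is obstructing, and Proposition 8 applies. ∎

## 5. Proof of Theorem C

By Lemma 6, Proposition 8 and Section 4, it remains to prove that 𝒰 is C^∞-dense when M is orientable. All double pairs are now two-sided. Exchanging the labels replaces Q = I₁−I₂ by −Q.

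**Lemma 9.** Suppose that a metric has a double pair for which C₁ = C₂ or Q is indefinite. Then it lies in the C^∞-closure of 𝒰.

*Proof.* If Q is indefinite and C₁ ≠ C₂, label the geodesics so that C > 0. The pair is already obstructing.

Suppose that C₁ = C₂, and label so that A₁ ≥ A₂. In Fermi coordinates along γ₁, multiply the length element by 1+εh(u)v². Here h is supported in (0,L), and the perturbation is cut off in v so that it avoids γ₂. Both curves remain geodesics of length L, and for small ε the pair remains double.

The index form of a normal field j along γ₁ changes by 2ε∫hj². Since Jacobi fields minimize the index form for given boundary values,

$$\frac{dA_1}{d\varepsilon}\Big|_{0}=2\int h\varphi_1^2,\qquad \frac{dC_1}{d\varepsilon}\Big|_{0}=-2\int h\varphi_1\psi_1.$$

The functions φ₁² and φ₁ψ₁ are linearly independent, so h can be chosen to make both derivatives positive. For small ε > 0, we get C > 0 and Q(1,0) > 0. ∎

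We now distinguish two cases for the given metric.

### Case 1: no minimizing geodesic has conjugate endpoints

Let L be the injectivity radius. Klingenberg's lemma [6, Ch. 13] concerns a nearest cut point q of a point p. It says that either q is conjugate to p along a minimizer, or there are exactly two minimizers and they meet at q at angle π.

Apply it at both ends of a cut pair at distance L. This gives a closed geodesic Γ of length 2L. Every arc of Γ of length L is minimizing. By the same lemma, every pair (Γ(τ),Γ(τ+L)) is double.

Let c(τ) be the coefficient C_i of the arc Γ[τ,τ+L]. This coefficient is unchanged by reversing the arc. Hence the pair at τ has C₁−C₂ = c(τ)−c(τ+L). This continuous function changes to its negative when τ increases by L, so it has a zero. Lemma 9 applies.

### Case 2: some minimizing geodesic has conjugate endpoints

Let γ: [0,L] → M be such a geodesic, from p to q. Let j be the normal Jacobi field vanishing at both ends, with j(L/2) = 1. It is positive on (0,L).

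Fix Fermi coordinates (u,v) along γ, and keep these coordinates when perturbing the metric. Let m(z) be the point (L/2,z). For x near p, y near q and z near 0, put

$$G(x,z)=\operatorname{dist}(x,m(z)),\quad \widetilde G(y,z)=\operatorname{dist}(m(z),y),\quad f_y(z)=G(p,z)+\widetilde G(y,z).$$

These functions are smooth, since each half of γ stops before its cut point. The function f_q has a minimum at 0, and f_q″(0) = 0 because of j. Hence f_q‴(0) = 0 as well.

Let ν be the unit normal at p to the segment from p to m(z). Let ν̃ be the unit normal at y to the segment from m(z) to y. Choose both to point towards increasing v. Define

$$a(z)=\langle\partial_z\nabla_xG(p,z),\nu\rangle,\qquad b(y,z)=\langle\partial_z\nabla_y\widetilde G(y,z),\tilde\nu\rangle.$$

Both are nonzero, because neither half of γ has conjugate endpoints.

**Step 1.** *After an arbitrarily small perturbation, γ is the unique minimizer from p to q, its endpoints are still conjugate, and f_q⁗(0) > 0.*

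Take a smooth function w ≥ 0 that vanishes exactly on γ, has zero 3-jet along γ, and equals v⁴ near m(0). Multiply the length element by 1+δw, with δ > 0 small.

This makes γ the unique minimizer and preserves its Jacobi fields. The broken geodesic through m(z) is a graph v = zj(u)+O(z²). Its old length is at least L, and the perturbation adds at least a positive constant times z⁴. Hence f_q⁗(0) > 0.

**Step 2.** *After a further arbitrarily small perturbation, we also have*

$$\partial_z\big(a(z)/b(q,z)\big)\big|_{z=0}\ne0.\tag{4}$$

Write x = (0,s), and let θ(z) be the angle at p between γ and the segment to m(z). Then G_s(p,z) = −sin θ(z) and a = −θ′. Since θ(0) = 0,

$$a(0)=G_{sz}(p,0),\qquad a'(0)=G_{szz}(p,0).$$

Let κ be the Jacobi field on [0,L/2] with boundary values (1,0). Choose h supported in (0,L/2) with

$$\int hj^3=0,\qquad \int hj^2\kappa\ne0.$$

Multiply the length element by 1+εh(u)v³, cut off in v. This preserves the Jacobi fields of γ and leaves G̃ unchanged.

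For both metrics, the segment from (0,s) to m(z) is the graph v = sκ+zj up to second-order terms. Evaluating each length functional on the other's minimizer shows that G changes by

$$\varepsilon\int h\,(s\kappa+zj)^3\,du+O\big((|s|+|z|)^4\big).$$

So a(0) and the 3-jet of f_q are unchanged, while a′(0) changes by 6ε∫hj²κ. Thus (4) holds for all small ε ≠ 0.

For small ε, all minimizers from p to q are near γ, and f_q⁗ remains positive on a fixed interval about 0. Hence γ remains the unique minimizer.

**Step 3.** *The resulting metric has a double pair with Q indefinite.*

Bishop's theorem [2] says that the points joined to p by at least two minimizers are dense in the cut locus of p. Since q is a cut point, there are such points y arbitrarily close to q. As y → q, their minimizers converge to γ. They therefore correspond to the points near 0 at which f_y attains its minimum.

Take two of these points, z₁ < z₂, and put η = z₂−z₁. There is a further zero z_* of f_y′ between them. Since f_y⁗ > 0 near 0, the function f_y′ has at most three zeros there, counted with multiplicity. So z₁ and z₂ are the only minimum points, and both are nondegenerate. Thus (p,y) is a double pair.

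Divided differences at the three zeros give

$$0<f_y''(z_i)\le K\eta^2,\tag{5}$$

with K independent of y. For example, f_y″(z₁) = (z₁−z_*)(z₁−z₂)f_y⁗(ξ)/6 for some ξ ∈ [z₁,z₂].

Define the following forms, which depend smoothly on (y,z):

$$R_z(s,t)=s^2\operatorname{Hess}_xG(\nu,\nu)+t^2\operatorname{Hess}_y\widetilde G(\tilde\nu,\tilde\nu),\qquad \ell_z(s,t)=a(z)s+b(y,z)t.$$

Move the endpoints normally by s and t, and move the break point from z_i to z_i+ζ. The second variation of length is

$$R_{z_i}(s,t)+2\zeta\,\ell_{z_i}(s,t)+\zeta^2f_y''(z_i).$$

Minimizing over ζ gives

$$I_i=R_{z_i}-\ell_{z_i}^2/f_y''(z_i).$$

Let ω be a unit vector in the kernel of ℓ_{z₁}. By (4), we have |ℓ_{z₂}(ω)| ≥ cη for a constant c > 0 independent of y near q. Also R_{z₁}−R_{z₂} = O(η). Using (5),

$$(I_1-I_2)(\omega)\ge c^2/K-O(\eta)>0$$

for y sufficiently close to q. Symmetrically, I₁−I₂ is negative on a unit vector in the kernel of ℓ_{z₂}. So Q is indefinite.

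By Lemma 9, the perturbed metric is in the closure of 𝒰. The perturbations were arbitrarily small, so the original metric is too. This proves Theorem C. ∎

## References

1. F. Aurenhammer and G. Paulini, On shape Delaunay tessellations, *Inform. Process. Lett.* 114 (2014).
2. R. L. Bishop, Decomposition of cut loci, *Proc. Amer. Math. Soc.* 65 (1977), 133–136.
3. L. P. Chew and R. L. Drysdale, Voronoi diagrams based on convex distance functions, *Proc. 1st Symposium on Computational Geometry* (1985).
4. C. Cortés, C. I. Grima, F. Hurtado, A. Márquez, F. Santos and J. Valenzuela, Transforming triangulations on nonplanar surfaces, *SIAM J. Discrete Math.* 24 (2010); arXiv:math/0311228.
5. V. Despré, J.-M. Schlenker and M. Teillaud, Flipping geometric triangulations on hyperbolic surfaces, *Proc. 36th Symposium on Computational Geometry* (2020); arXiv:1912.04640.
6. M. P. do Carmo, *Riemannian Geometry*, Birkhäuser, 1992.
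7. F. Hurtado, M. Noy and J. Urrutia, Flipping edges in triangulations, *Discrete Comput. Geom.* 22 (1999), 333–346.
8. C. L. Lawson, Transforming triangulations, *Discrete Math.* 3 (1972), 365–372.
9. H. Martini, K. J. Swanepoel and G. Weiß, The geometry of Minkowski spaces — a survey. Part I, *Expo. Math.* 19 (2001), 97–142.
10. G. Tahar, Geometric triangulations and flips, *C. R. Math.* 357 (2019); arXiv:1707.00310.
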